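# The optimal spectral range in the Cai–Galloway and Li–Wang splitting theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be a complete weighted manifold with $\mathrm{Ric}^m_\phi\ge -k$, where $k=m+n-1>1$. Suppose the bottom of the spectrum of the $p$-Laplacian takes its largest possible value $(k/p)^p$. We determine exactly for which $p$ this forces $M$ to have one end or to be an exponential warped product. The range is $p<p_*(k)$, where $p_*(k)\sim 2^k$. This follows from a sharp upper bound, for every $p\ge1$, on manifolds with two ends of infinite volume. We also extend the splitting theorem of Cai–Galloway and Case–Wu to hypersurfaces whose mean curvature is controlled only in an integral sense.

## 1. Introduction

### Setting

Let $(M^n,g)$, $n\ge2$, be complete, connected, noncompact and without boundary, with measure $\mu=e^{-\phi}\,d\mathrm{vol}$, where $\phi$ is smooth. Let $m\in[0,\infty)$, with $\phi$ constant if $m=0$. Except in Theorem 3(b), we assume

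$$
k:=m+n-1>1,\qquad \mathrm{Ric}^m_\phi:=\mathrm{Ric}+\nabla^2\phi-\tfrac1m\,d\phi\otimes d\phi\ \ge\ -k\,g. \tag{1}
$$

The condition $k>1$ excludes only unweighted surfaces. The normalization of [CW] corresponds to the metric $k^2g$.

For $1\le p<\infty$ put

$$
\lambda_{1,p}(M)=\inf_{0\neq u\in \mathrm{Lip}_c(M)}\frac{\int|\nabla u|^p\,d\mu}{\int|u|^p\,d\mu},\qquad h_p(M)=p\,\lambda_{1,p}(M)^{1/p}.
$$

Thus $h_1$ is the Cheeger constant, and $\lambda_{1,2}$ is the bottom of the spectrum of $-\Delta_\phi$. By a cutoff argument, any locally Lipschitz $u\in L^p(\mu)$ may be used as a test function. We have

$$
h_1\le h_p\le h_r\le k\qquad(1\le p\le r). \tag{2}
$$

Monotonicity follows by testing with $|u|^{r/p}$ and applying Hölder's inequality. The upper bound follows from $\mu(B_R)\le Ce^{kR}$ by testing with $e^{-s\,d(o,\cdot)/p}$ for $s>k$. So the hypothesis $h_p=k$, that is $\lambda_{1,p}=(k/p)^p$, **becomes weaker as $p$ grows**.

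Given a closed connected weighted manifold $(N^{n-1},g_N,e^{-\psi}d\mathrm{vol})$, consider $\mathbb R\times N$ with $g=dt^2+\rho(t)^2g_N$ and $\phi=\psi-m\log\rho$. Then $d\mu=\rho^k\,dt\,e^{-\psi}d\mathrm{vol}_N$ and

$$
\mathrm{Ric}^m_\phi=-k\frac{\rho''}{\rho}\,dt^2+\mathrm{Ric}^m_\psi(N)-\big(\rho\rho''+(k-1)\rho'^2\big)g_N. \tag{3}
$$

We call this space

- a **cusp** if $\rho=e^t$ and $\mathrm{Ric}^m_\psi(N)\ge0$;
- a **neck** if $\rho=\cosh t$ and $\mathrm{Ric}^m_\psi(N)\ge-(k-1)g_N$.

### Previous results

Cai and Galloway [CG], extending Witten–Yau [WY], proved the following for $m=0$. Suppose $M$ contains compact separating hypersurfaces at distances $d_j\to\infty$ from a fixed point, with mean curvature at least $k-o(e^{-2d_j})$. Then $M$ has one end or is a cusp. The main theorem of Case–Wu [CW, Theorem 1.5] is the weighted version.

This hypothesis implies $h_1=k$, as we show in Theorem 3. The strongest earlier results I know of are spectral.

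- **The case $p=2$.** Li and Wang [LW1, LW2] proved two results for $m=0$ and $k\ge2$. Two ends of infinite volume force $\lambda_{1,2}\le k-1$, with equality only for necks. If $h_2=k$, then $M$ has one end, or is a cusp, or $k=2$ and $M$ is a neck. Weighted versions are due to Su–Zhang [SZ] and, for $m=\infty$, Munteanu–Wang [MW]. Gigli and Marconi [GM] extended the first result to RCD spaces.
- **Other $p$.** For $m=0$, Sung and Wang [SW] obtained the classification from $h_p=k$ when $p\le k^2/(2(k-1))$, which is about $k/2$. (I quote this range from memory; it is used only for comparison.) Ends of finite volume can be treated without this upper bound on $p$; see [SW] and, with weights, Dung–Dat [DD].
- **The case $p=1$.** Vargas Pallete and Viana [VV] proved $h_1\le 2/\alpha\approx1.667$, where $\alpha=\coth\alpha$, for convex cocompact hyperbolic 3-manifolds that are quasi-Fuchsian or acylindrical.

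Recent work such as [APX, CMMR, MP] goes in a different direction. It relaxes the curvature bound to an $L^2$ spectral condition.

### New results

Put $w(t)=\cosh^kt$ and

$$
s_1=\min_{T>0}\frac{w(T)}{\int_0^Tw}.
$$

For $p>1$ let $q=p/(p-1)$ and $\Psi_p(y)=\frac1p+\frac{|y|^q}{q}$. Let $y_{p,s}$ be the maximal forward solution of

$$
y'=s\,\Psi_p(y)-k\,y\tanh t,\qquad y(0)=0. \tag{4}
$$

Call it *global* if it exists on $[0,\infty)$. Define

$$
s_p=\sup\{s\in(0,k]: y_{p,s}\text{ is global}\},\qquad p_*=p_*(k)=\inf\{p>1:s_p=k\}.
$$

**Theorem 1 (optimal splitting).** *Assume (1). Suppose $M$ has at least two ends and $\lambda_{1,p}(M)=(k/p)^p$.*

*(a) If $1\le p<p_*$, then $M$ is a cusp.*

*(b) If $p=p_*$, then $M$ is a cusp or a neck.*

*Both ranges are optimal. Every neck satisfies the hypotheses for $p\ge p_*$, and for each $p>p_*$ there are examples that are neither cusps nor necks.*

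*Moreover $p_*(k)>1$, $p_*(2)=2$, and $p_*(k)>k$ for $k>2$. Finally,*

$$
I_k-\frac{\pi^2k^2}{24}\le p_*(k)\le I_k+\frac k2,\qquad I_k:=\frac k2\int_0^1\frac{(1+u)^k-1}{u}\,du. \tag{5}
$$

*In particular $p_*(k)/2^k\to1$ as $k\to\infty$.*

Since $k>k^2/(2(k-1))$ for $k>2$, this enlarges the known range in every dimension $n\ge4$, already without weights. For $n=10$ and $m=0$, the earlier range is $p\le81/16$, while $561<p_*<599$. Proposition 11 shows that the new hypothesis holds on strictly more manifolds.

We say $M$ has *two ends of infinite volume* if the complement of some compact smooth domain has two components of infinite measure.

**Theorem 2 (sharp gap).** *Assume (1), and suppose $M$ has two ends of infinite volume. Then*

$$
\lambda_{1,p}(M)\le (s_p/p)^p\qquad\text{for all }1\le p<\infty,
$$

*and $s_p<k$ exactly when $p<p_*$. Every neck gives equality for all $p$. If equality holds for some $p\in(1,p_*]$, then $M$ is a neck.*

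For $p=2$ and $k\ge2$ this is the first Li–Wang theorem, with a different proof. For $p=1$ and $k=2$ the constant is $2/\alpha$. So the inequality of [VV] for quasi-Fuchsian manifolds holds for every complete 3-manifold with $\mathrm{Ric}\ge-2$ and two ends of infinite volume.

For the last theorem, let $\Omega_j\ni o$ be smooth open domains with nonempty boundaries $\Sigma_j$, such that $d_j=d(o,\Sigma_j)\to\infty$. The $\Sigma_j$ need not be compact or connected. Let $H_j$ be the weighted mean curvature for the outward normal, and let $\sigma$ denote weighted area.

**Theorem 3 (integral Cai–Galloway theorem).**

*(a) Assume (1). Suppose $H_j\ge k-a_j-v_j$, where the constants $a_j\ge0$ and the functions $v_j\ge0$ satisfy*

$$
a_j=o(e^{-2d_j}),\qquad \|v_j\|_{L^k(\Sigma_j,\sigma)}=o(e^{-d_j}).
$$

*Then $h_1(M)=k$, and $M$ has one end or is a cusp. Neither $o$ can be replaced by $O$.*

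*(b) Let $m=\infty$, and assume $\mathrm{Ric}+\nabla^2\phi\ge0$ and $|\nabla\phi|\le1$. Suppose that for every $\varepsilon>0$,*

$$
\int_{\Sigma_j\cap\{H_j<1-\varepsilon\}}e^{-d_jH_j}\,d\sigma\to0 .
$$

*Then $M$ has one end or is isometric to $\mathbb R\times N$ with $N$ closed.*

The hypothesis of [CW] is the special case in which $\Sigma_j$ is compact and $v_j=0$ or, for $m=\infty$, the domains of integration are eventually empty. Theorem 3 allows $H_j$ to be very negative on small sets. By (3), a nonconstant weight $\psi$ on the cross-section must be allowed in the conclusion when $m>0$, although [CW] does not display it.

**Method.** We replace the harmonic functions of [LW1] by the distance from an area-minimizing hypersurface of finite area. Minimal hypersurfaces combined with distance comparison are a classical tool for splitting theorems; see [K], [APX, Remark 3.1], and [GMS] for the comparison in great generality. Transplanting model eigenfunctions is Cheng's idea. Here these tools reduce the problem, without loss, to equation (4).

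## 2. The one-dimensional problem

Equation (4) can be written $(wy)'=s\Psi_p(y)w$, so $y>0$ for $t>0$. Young's inequality gives

$$
\Psi_p(y)-xy\ge\frac{1-x^p}{p}\qquad(x,y\ge0). \tag{6}
$$

In particular $\Psi_p(y)\ge y$, with equality only at $y=1$. Also, $\Psi_p(y)=1+\int_1^y r^{q-1}dr$ is strictly decreasing in $p$ for $0\le y\ne1$.

Let $\mathcal G$ be the set of $(p,s)\in(1,\infty)\times(0,k]$ for which $y_{p,s}$ is global.

**Lemma 4.**

*(i) Global solutions are bounded. The set $\mathcal G$ is relatively closed, and is preserved by increasing $p$ or decreasing $s$.*

*(ii) If $(p,k)\in\mathcal G$, then $y_{p,k}$ increases strictly to $1$.*

*(iii) We have $0<s_1<k$, $s_p\ge s_1$, and $p_*\ge k/s_1>1$.*

*Proof.* (i) For $(p,s)$ in a compact set, there are $Y,c>0$ and $q_0>1$ such that $s\Psi_p(y)-ky\ge cy^{q_0}$ for $y\ge Y$. A solution that reaches $Y$ therefore blows up. So a solution is global exactly when it never exceeds $Y$. By continuous dependence this is a closed condition. The monotonicity statement is ODE comparison.

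(ii) For $t>0$ we have $y'>k(\Psi_p(y)-y)\ge0$. By (i), $y$ has a finite limit, which must be a zero of $\Psi_p(y)-y$.

(iii) The ratio $w(T)/\int_0^Tw$ tends to $\infty$ as $T\to0$ and to $k$ as $T\to\infty$. For large $T$,

$$
k\int_0^Tw-w(T)=-1+k\int_0^Te^{-t}\cosh^{k-1}t\,dt>0.
$$

So the minimum $s_1$ is attained and lies in $(0,k)$.

Let $s<s_1$. As long as $y\le1$ we have $\Psi_p(y)\le1$, and hence $y\le s\,w^{-1}\int_0^tw\le s/s_1<1$. So $y_{p,s}$ is global, and $s_p\ge s_1$.

If $(p,k)\in\mathcal G$, then $1>y\ge\frac kp\,w^{-1}\int_0^tw$ for all $t$. Hence $p\ge k/s_1$. ∎

It follows that $y_{p,s_p}$ is global, and that $s_p=k$ if and only if $p\ge p_*$.

**Lemma 5.** *The statements about the size of $p_*$ in Theorem 1 hold.*

*Proof.* Write $y=y_{p,k}$. If $y$ is global, then Lemma 4(ii) and (6) give

$$
1=\int_0^\infty y'\,dt\ \ge\ \frac kp\int_0^\infty(1-\tanh^pt)\,dt .
$$

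Since $\int_0^\infty(1-\tanh^2t)\,dt=1$, this fails for $p=k>2$. It also fails for $p<2=k$, because $(1-x^p)/p$ is strictly decreasing in $p$ for $0<x<1$. Finally, for $k=2$ we have $y_{2,2}=\tanh t$. Thus $p_*(2)=2$, and $p_*(k)>k$ for $k>2$.

To prove (5), put $W=(1+e^{-2t})^k$ and $Z=Wy$. Then

$$
I_k=k\int_0^\infty(W-1)\,dt,\qquad Z'=kW\,(\Psi_p(y)-y).
$$

The identity $p(\Psi_p(y)-y)=1-y+(p-1)y\,(y^{1/(p-1)}-1)$ gives

$$
1-y+y\log y\ \le\ p(\Psi_p(y)-y)\ \le\ 1-y\qquad(0<y\le1). \tag{7}
$$

If $y$ is global, then $Z$ increases to $1$, so $y\le1/W$. The left side of (7) is decreasing in $y$. Therefore

$$
p=p\int_0^\infty Z'\,dt\ge k\int_0^\infty(W-1-\log W)\,dt=I_k-\frac{\pi^2k^2}{24}.
$$

For the upper bound take $p=I_k+k/2$ and $a=k/p$. Since $I_k\ge k^2/2$, we have $p>k$ and $a<1$. As long as $y\le1$, (7) gives $Z'\le a(W-Z)$, and hence

$$
Z(t)\le1-e^{-at}\Big(1-a\int_0^te^{a\tau}(W-1)\,d\tau\Big).
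$$

On $(0,1)$ the function $u^{-a/2}$ decreases and $((1+u)^k-1)/u$ increases. By Chebyshev's integral inequality,

$$
a\int_0^\infty e^{a\tau}(W-1)\,d\tau=\frac a2\int_0^1u^{-a/2}\,\frac{(1+u)^k-1}{u}\,du\le\frac{I_k}{p-k/2}=1 .
$$

So $y\le Z<1$ throughout, and $y$ is global. This proves (5). Laplace's method at $u=1$ gives $I_k\sim2^k$. ∎

The next lemma is what makes rigidity work, including at the endpoint $p=p_*$.

**Lemma 6.** *Let $1<p\le p_*$ and $s=s_p$. Put $y=y_{p,s}$, $\xi=y^{1/(p-1)}$ and $F(t)=\exp(-s\int_0^t\xi)$. Then $wF$ is bounded on $[0,\infty)$.*

*Proof.* Suppose first that $p<p_*$, so $s<k$. For $\beta=(k/s)^{p-1}$ we have

$$
s\Psi_p(\beta)-k\beta=\tfrac sp\big(1-(k/s)^p\big)<0.
$$

So there is $T$ such that $s'\Psi_p(\beta)-k\beta\tanh t<0$ for all $t\ge T$ and all $s'$ near $s$.

Suppose $y(t_0)<\beta$ for some $t_0\ge T$. Then $y_{p,s'}(t_0)<\beta$ for some $s'\in(s,k)$ near $s$. That solution can never reach $\beta$ afterwards, so it is global. This contradicts the definition of $s_p$. Hence $s\xi\ge k$ on $[T,\infty)$, and $F\le Ce^{-kt}$.

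Now let $p=p_*$, so $s=k$. Uniformly for $p'$ near $p_*$ and $z\in[\frac12,1]$, we have $\Psi_{p'}(z)-z\le C(1-z)^2$. Put $\beta(t)=1-e^{-t}$. There is $T$ such that, for all these $p'$,

$$
k\big(\Psi_{p'}(\beta)-\beta\tanh t\big)\le k(C+2)e^{-2t}<\beta'(t)\qquad(t\ge T). \tag{8}
$$

Suppose $y(t_0)<\beta(t_0)$ for some $t_0\ge T$. Then the same holds for $y_{p',k}$ with some $p'<p_*$ near $p_*$. By (8) that solution stays below $\beta$ and is global. This contradicts the definition of $p_*$.

Hence $1-e^{-t}\le y<1$ on $[T,\infty)$. It follows that $\int_0^\infty(1-\xi)<\infty$, and again $F\le Ce^{-kt}$. ∎

**Lemma 7.** *Let $1<p\le p_*$, and let $\theta:(0,\infty)\to(0,\infty)$ be bounded and nonincreasing. Then*

$$
\inf_f\frac{\int_0^\infty|f'|^p\,w\theta\,dt}{\int_0^\infty f^p\,w\theta\,dt}\le\Big(\frac{s_p}p\Big)^p,
$$

*where $f$ ranges over positive $C^1$ functions on $[0,\infty)$ with $f,f'\in L^p(w\,dt)$. The inequality is strict unless $\theta$ is constant.*

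*Proof.* Use the notation of Lemma 6. For $0<\varepsilon\le1$ define $f_\varepsilon$ by $f_\varepsilon^p=Fe^{-s\varepsilon t}$. Then

$$
|f_\varepsilon'|=\tfrac sp(\xi+\varepsilon)f_\varepsilon,\qquad \int_0^\infty f_\varepsilon^pw\le C/\varepsilon .
$$

Let $\gamma=\min(p,2)>1$. Since $\xi$ is bounded,

$$
(\xi+\varepsilon)^p\le y^q+p\varepsilon y+C\varepsilon^\gamma .
$$

The function $G_\varepsilon=wyf_\varepsilon^p$ vanishes at $0$ and at $\infty$. By (4),

$$
G_\varepsilon'=\tfrac sp\,(1-y^q-p\varepsilon y)\,wf_\varepsilon^p .
$$

Combining these facts and integrating by parts gives

$$
\begin{aligned}
\int_0^\infty\Big[\big(\tfrac ps\big)^p|f_\varepsilon'|^p-f_\varepsilon^p\Big]w\theta\,dt
&\le-\frac ps\int_0^\infty G_\varepsilon'\,\theta\,dt+C\varepsilon^{\gamma-1}\\
&=-\frac ps\int_{(0,\infty)}G_\varepsilon\,d(-\theta)+C\varepsilon^{\gamma-1}.
\end{aligned}
$$

The measure $d(-\theta)$ is nonnegative, and $\int f_\varepsilon^pw\theta$ is bounded away from $0$. Letting $\varepsilon\to0$ proves the inequality.

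As $\varepsilon\downarrow0$, $G_\varepsilon$ increases to $wyF>0$. So if $\theta$ is not constant, the right side is negative for small $\varepsilon$. ∎

## 3. Geometric preliminaries

**Lower bounds for $h_p$.** Let $p>1$ and $s>0$, and let $X$ be a locally Lipschitz vector field. Then

$$
\operatorname{div}_\mu X\ge s\,\Psi_p(|X|)\ \text{ a.e.}\quad\Longrightarrow\quad h_p\ge s. \tag{9}
$$

Indeed, integration by parts and Young's inequality give

$$
s\int\Psi_p(|X|)|u|^p\le p\int|X||u|^{p-1}|\nabla u|\le s\int\Big(\frac{|X|^q|u|^p}{q}+\frac1p\Big(\frac ps\Big)^p|\nabla u|^p\Big),
$$

and the terms containing $|X|^q$ cancel. Similarly, $|X|\le1$ and $\operatorname{div}_\mu X\ge s$ imply $h_1\ge s$.

On a neck take $X=y(t)\partial_t$. Here $y$ is the odd extension of $y_{p,s_p}$ if $p>1$, and $y=s_1w^{-1}\int_0^tw$ if $p=1$. This shows that

$$
h_p\ge s_p\quad\text{on every neck, for every } p\ge1. \tag{10}
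$$

**Riccati comparison.** Where a function $r$ is smooth with $|\nabla r|=1$, put $H=\Delta_\phi r$. The weighted Bochner formula and the Cauchy–Schwarz inequality give

$$
\partial_rH=-|\nabla^2r|^2-\tfrac1m(\partial_r\phi)^2-\mathrm{Ric}^m_\phi(\nabla r,\nabla r)\le k-H^2/k. \tag{11}
$$

The term with $1/m$ is absent if $m=0$. Equality forces $\nabla^2r=\frac Hk(g-dr^2)$ and $\partial_r\phi=-mH/k$.

Let $J(t)$ be the weighted Jacobian of the normal exponential map of a hypersurface, along one geodesic and before its first focal point, with $J(0)=1$. Then $J'/J$ satisfies (11). If $J'(0)\le ka$ with $a\ge-1$, ODE comparison gives the Heintze–Karcher bounds

$$
J'/J\le k\rho'/\rho,\qquad J\le\rho^k,\qquad\text{where }\rho=\cosh t+a\sinh t . \tag{12}
$$

**Lemma 8.** *Assume (1), and let $M$ have at least two ends. Suppose $r\in C^\infty(M)$ has $|\nabla r|=1$. If $\Delta_\phi r=k$, then $M$ is a cusp. If $\Delta_\phi r=k\tanh r$, then $M$ is a neck.*

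*Proof.* The flow of $\nabla r$ identifies $M$ with $\mathbb R\times N$, where $N=r^{-1}(0)$ is connected. In both cases equality holds in (11). Integrating the equality conditions gives $g=dr^2+\rho^2g_N$ and $\phi=\psi-m\log\rho$, with $\rho=e^r$ or $\rho=\cosh r$ respectively.

If $N$ were noncompact, $\mathbb R\times N$ would have one end. So $N$ is closed, and its curvature bound follows from (3). ∎

## 4. Proof of Theorem 2

In view of (10) and Lemma 4, it remains to prove the upper bound and the rigidity statement. For $p>p_*$ the bound is (2). So assume $1\le p\le p_*$. We may also assume $h_p(M)>0$. Let $P$ denote weighted perimeter.

**Step 1. There is $C$ such that $\mu(A)\le C\,P(A)$ whenever $\mu(A)<\infty$.**

We use Ledoux's proof [L] of Buser's inequality. Since $\mathrm{Ric}+\nabla^2\phi\ge-kg$, the heat semigroup $T_t=e^{t\Delta_\phi}$ satisfies the standard estimates [BGL, Chapters 3–4]

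$$
|\nabla T_tf|\le e^{kt}\,T_t|\nabla f|,\qquad\|\nabla T_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty\quad(0<t\le1).
$$

By duality, the second estimate gives $\|f-T_1f\|_1\le C\|\nabla f\|_1$.

Let $f\in C_c^\infty(M)$ with $0\le f\le1$, and put $u=T_1f\in L^p$. Then

$$
\|f-u\|_p^p\le\|f-u\|_1\le C\|\nabla f\|_1,\qquad
\|\nabla u\|_p^p\le\|\nabla u\|_\infty^{p-1}\|\nabla u\|_1\le C\|\nabla f\|_1 .
$$

Since $\|u\|_p\le(p/h_p)\|\nabla u\|_p$, we obtain $\|f\|_p^p\le C\|\nabla f\|_1$. Approximating $1_A$ by such functions proves the claim.

**Step 2. A minimizing hypersurface of finite area.**

By hypothesis there is a domain $E_0$ with compact smooth boundary such that $\mu(E_0)=\mu(M\setminus E_0)=\infty$. We minimize $P(E)$ among sets with $\mu(E\triangle E_0)<\infty$.

For a minimizing sequence $E_i$, Step 1 gives

$$
\mu(E_i\triangle E_0)\le C\big(P(E_i)+P(E_0)\big)\le C'.
$$

By BV compactness, a subsequence converges in $L^1_{\rm loc}$ to a set $E$. Fatou's lemma gives $\mu(E\triangle E_0)\le C'$. By lower semicontinuity, $E$ is a minimizer. Both $E$ and its complement have infinite measure, so $0<P(E)<\infty$.

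Let $\Sigma$ be the support of the perimeter measure of $E$. It may be noncompact. The functional $P$ is the ordinary perimeter of the metric $e^{-2\phi/(n-1)}g$, so the regularity theory for minimizing boundaries applies [Si, §§36–37]. We use two facts from it.

- The regular set $\Sigma_{\rm reg}$ is open and dense in $\Sigma$, and $\mathcal H^{n-1}(\Sigma\setminus\Sigma_{\rm reg})=0$. It is a smooth two-sided hypersurface with zero weighted mean curvature.
- A point of $\Sigma$ that is nearest to some point of $M\setminus\Sigma$ is regular. Indeed, a tangent cone there lies in a half-space and is therefore a hyperplane. This use of nearest points is Gromov's [Gr].

**Step 3. Reduction to one dimension.**

Let $r=d(\cdot,\Sigma)$. Let $S$ be the unit normal bundle of $\Sigma_{\rm reg}$, with weighted area $\sigma$. Then $\sigma(S)=2P(E)<\infty$. For $\nu\in S$ put

$$
c(\nu)=\sup\{t:r(\exp t\nu)=t\}\in(0,\infty].
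$$

Since nearest points are regular, the normal exponential map sends $\{0<t<c(\nu)\}$ injectively and nonsingularly onto a set of full measure in $M$. Hence, for Borel functions $\chi\ge0$,

$$
\int_M\chi(r)\,d\mu=\int_0^\infty\chi\,w\theta\,dt,\qquad
\theta(t):=\int_S1_{\{t<c(\nu)\}}\frac{J(t,\nu)}{w(t)}\,d\sigma(\nu). \tag{13}
$$

By (12) with $a=0$, each integrand in the definition of $\theta$ is nonincreasing in $t$. It tends to $1$ as $t\downarrow0$. So $\theta$ is nonincreasing, with $\theta(0+)=\sigma(S)$. It is everywhere positive because $\mu(M)=\infty$.

For $1<p\le p_*$, test with functions $f(r)$. By (13) and Lemma 7, $h_p\le s_p$, and the inequality is strict unless $\theta$ is constant.

For $p=1$, take $f$ equal to $1$ on $[0,T]$, linear on $[T,T+\varepsilon]$, and $0$ afterwards. Then

$$
h_1\,\theta(T)\int_0^Tw\ \le\ h_1\int_M f(r)\,d\mu\ \le\ \frac{\theta(T)}{\varepsilon}\int_T^{T+\varepsilon}w .
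$$

Letting $\varepsilon\to0$ and minimizing over $T$ gives $h_1\le s_1$.

**Step 4. Rigidity.**

Suppose $1<p\le p_*$ and $h_p=s_p$. Then $\theta\equiv\sigma(S)$. So $c(\nu)=\infty$ and $J(\cdot,\nu)=w$ for almost every $\nu$. These conditions are closed, so they hold for every $\nu\in S$.

We claim $\Sigma$ is smooth. Given $x\in\Sigma$, take regular points $x_i\to x$. A subsequence of their normal rays converges to a geodesic $\gamma$ from $x$ with $r(\gamma(t))=t$. Thus $x$ is a nearest point to $\gamma(1)$, and so is regular.

Let $\nu$ be the outer normal of $E$. Since $c\equiv\infty$ on both sides, the map $(t,x)\mapsto\exp_x(t\nu)$ is a diffeomorphism $\mathbb R\times\Sigma\to M$. The coordinate $t$ satisfies $|\nabla t|=1$ and $\Delta_\phi t=w'/w=k\tanh t$. By Lemma 8, $M$ is a neck. ∎

## 5. Proof of Theorem 1

The finite-volume case is essentially known [LW2, SW, DD]. We include a short proof that covers all $p\ge1$.

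**Proposition 9.** *Assume (1) and $h_p(M)=k$ for some $p\ge1$. Suppose that, for some compact smooth domain $K$, the set $M\setminus K$ has an unbounded component $D$ of finite measure. Then $M$ is a cusp.*

*Proof.* Since $h_p>0$, we have $\mu(M)=\infty$. So $M$ has at least two ends.

Take a ray $\gamma$ from $o\in K$ that eventually lies in $D$, and put

$$
b(x)=\lim_{t\to\infty}\big(d(x,\gamma(t))-t\big).
$$

Then $|\nabla b|=1$ almost everywhere. By Laplacian comparison, $\omega=(k-\Delta_\phi b)\mu$ is a nonnegative Radon measure. Outside $D$ we have $b\ge d(o,\cdot)-2\operatorname{diam}K$. Hence every sublevel set $\{b\le t\}$ has finite measure.

Let $0\le\chi\in C_c^\infty(\mathbb R)$. Because sublevel sets have finite measure, we may test $\omega$ with $\chi(b)$ times a cutoff and then remove the cutoff. This gives

$$
\int\chi(b)\,d\omega=\int(k\chi+\chi')(b)\,d\mu .
$$

In the sense of distributions, this says $(e^{-kt}b_*\mu)'=-e^{-kt}b_*\omega$. Therefore $b_*\mu=e^{kt}\theta(t)\,dt$ with $\theta$ nonincreasing on $\mathbb R$. Moreover, $\omega=0$ if $\theta$ is constant.

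Let $0<\varepsilon<1$. Define $f$ by $f(t)^p=e^{-kt-k\varepsilon|t|}$ for $t\ge-R$, and $f(t)=f(-R)$ for $t\le-R$. Then $f(b)\in L^p(\mu)$. Using it as a test function for $h_p=k$ gives

$$
\big(1-(1-\varepsilon)^p\big)\int_{-R}^0e^{-k\varepsilon|t|}\theta\,dt\le\big((1+\varepsilon)^p-1\big)\int_0^\infty e^{-k\varepsilon t}\theta\,dt .
$$

Let $R\to\infty$, substitute $\tau=k\varepsilon|t|$, and let $\varepsilon\to0$. We obtain $\theta(-\infty)\le\theta(+\infty)$.

So $\theta$ is constant and $\Delta_\phi b=k$. By elliptic regularity $b$ is smooth, and Lemma 8 applies. ∎

**Proof of (a) and (b).** Choose $K$ so that $M\setminus K$ has two unbounded components. If one of them has finite measure, then $M$ is a cusp by Proposition 9.

Otherwise Theorem 2 gives $k=h_p\le s_p$. This is impossible for $p<p_*$. For $p=p_*$ it forces $M$ to be a neck. ∎

By (10) and (2), every neck has $h_p=k$ for $p\ge p_*$. Together with Lemma 5, the next proposition completes the proof of Theorem 1.

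**Proposition 10.** *For each $p>p_*$ there is a two-ended space satisfying (1) and $h_p=k$ that is neither a cusp nor a neck.*

*Proof.* Let $\chi\ge0$ be a nonzero even smooth function supported in $[-1,1]$. For small $\delta>0$, solve

$$
\tau'=1-\tau^2-\delta\chi,\qquad\tau(0)=0 .
$$

Then $\tau$ is odd and $|\tau|<1$. For $t\ge1$ we have $\tau=\tanh(t-a)$, where $a\to0$ as $\delta\to0$.

Take $\rho=\exp\int_0^t\tau$, with $N$ a flat torus and $\psi=0$. By (3), condition (1) holds, and it is strict in every direction where $\chi>0$. Cusps and necks have the eigenvalue $-k$ at every point, so this space is neither.

Solve $z'=k(\Psi_p(z)-\tau z)$ with $z(0)=0$. As $\delta\to0$,

$$
z(1)\to y_{p,k}(1)<y_{p_*,k}(1).
$$

So $z(1)<y_{p_*,k}(1-a)$ for small $\delta$. By comparison, $0<z(t)\le y_{p_*,k}(t-a)$ for all $t\ge1$, and $z$ is global. Extend $z$ as an odd function and apply (9) to $X=z\,\partial_t$. ∎

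We next show that the hypothesis of Theorem 1(a) does not reduce to the same hypothesis for any fixed smaller exponent.

**Proposition 11.** *Let $m=0$, $n\ge3$ and $1\le p_0<p_*$. There is a complete metric on $\mathbb R^n$ satisfying (1) with $h_{p_0}<k$, but with $h_p=k$ for some $p<p_*$.*

*Proof.* By (2) we may assume $p_0>1$. Let $\zeta\ge0$ be an even smooth function supported in $(-\delta/2,\delta/2)$, with $\int\zeta(t)\cosh t\,dt=1$. Put

$$
\rho=\zeta*\min(\sinh t,\ \tanh\delta\,\cosh t).
$$

Then $\rho=\sinh t$ near $0$ and $\rho=\tanh\delta\cosh t$ for $t\ge2\delta$. Also $\rho'>0$ and $\rho''\le\rho$.

It follows that $\rho'^2-\rho^2\le1$ for $t\geq 0$. So the metric $dt^2+\rho^2g_{S^{n-1}}$ has sectional curvature at least $-1$. The function $\rho'\cosh t-\rho\sinh t$ is nonincreasing and eventually zero, so $\rho'/\rho\ge\tanh t$.

The densities $(\rho/\tanh\delta)^k$ are therefore at most $w$, and they converge to $w$ on $(0,\infty)$ as $\delta\to0$. Since $s_{p_0}<k$, Lemma 7 with $\theta=1$ provides a fixed $f$ whose quotient is less than $(k/p_0)^{p_0}$. By dominated convergence, $h_{p_0}<k$ for small $\delta$. Fix such a $\delta$.

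Let $\tau=\min(\rho'/\rho,1)$, and let $z_p$ solve $z'=k(\Psi_p(z)-\tau z)$ with $z(0)=0$. Write $z=z_{p_*}$ and $y=y_{p_*,k}$. Since $\tau\ge\tanh t$, with strict inequality near $0$, we have $z<y<1$ for $t>0$. As in Lemma 4(ii), $z\to1$.

By convexity of $\Psi_{p_*}$, for $t\ge2\delta$,

$$
(y-z)'\ge k\big(z^{1/(p_*-1)}-1\big)(y-z).
$$

The coefficient tends to $0$. So $1-z>y-z>e^{-t}$ for large $t$. By continuous dependence and the barrier (8), $z_p$ is global for some $p<p_*$. Now (9) with $X=z_p\partial_t$ gives $h_p=k$. ∎

## 6. Proof of Theorem 3

Fix a Lipschitz function $u\ge0$ with compact support in $B=B(o,R)$. Take $j$ so large that $d_j>R+1$. Use inward normal coordinates $(t,x)$ from $\Sigma_j$, up to the cut distance $c(x)$. They cover almost all of $B$, and on $B$ we have $|t-d_j|\le R$ and $t\ge1$. Note that $J'(0)=-H_j$.

Along each geodesic, $u$ vanishes at $t=0$ and is nonnegative at the other end. Integration by parts gives

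$$
\int_0^{c(x)}|\nabla u|\,J\,dt\ge\int_0^{c(x)}(\partial_tu)\,J\,dt\ge-\int_0^{c(x)}u\,J'\,dt .
$$

Put $\kappa=k$ in case (a) and $\kappa=1$ in case (b), and let $Q_j=(J'/J+\kappa)_+$. Integrating over $\Sigma_j$ yields

$$
\int|\nabla u|\,d\mu\ge\kappa\int u\,d\mu-\|u\|_\infty\int_BQ_j\,d\mu .
$$

So $h_1\ge\kappa$ will follow once we show that $\int_BQ_j\,d\mu\to0$. Fix $\varepsilon>0$.

**(a)** Put $\delta(x)=(a_j+v_j(x))/(2k)$. Then (12) applies with $\rho=e^{-t}+2\delta\sinh t$, and gives

$$
J\le\rho^k,\qquad Q_j\le\frac{2k\delta e^t}{e^{-t}+2\delta\sinh t}.
$$

Call a foot point $x$ *good* if $\delta(x)\le\varepsilon e^{-2d_j}$, and *bad* otherwise. At points of $B$ over good foot points, $Q_j\le2k\varepsilon e^{2R}$.

At points of $B$ over bad foot points, $Q_j\le ke^t/\sinh t\le3k$ and

$$
\rho\le e^R(1+\varepsilon^{-1})\,\delta\,e^{d_j}.
$$

For large $j$ we have $a_j\le k\varepsilon e^{-2d_j}$, so $\delta\le v_j/k$ at bad foot points. The part of $B$ lying over them therefore has measure at most

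$$
C(R,\varepsilon,k)\,e^{kd_j}\int_{\Sigma_j}v_j^k\,d\sigma,
$$

which tends to $0$.

Since $\varepsilon$ is arbitrary, $\int_BQ_j\,d\mu\to0$. Hence $h_1=k$ by (2). As $p_*>1$, Theorem 1(a) shows that $M$ has one end or is a cusp.

For sharpness, take a neck with $o\in\{t=0\}$ and $\Omega_j=\{t<j\}$. The deficit $k-H_j=k(1-\tanh j)$ is $O(e^{-2j})$ pointwise, and it is $O(e^{-j})$ in $L^k(\Sigma_j)$.

**(b)** By the Bochner formula, $J'/J$ is now nonincreasing. So $J'/J\le-H_j$ and $J\le e^{-H_jt}$.

Since $|\nabla\phi|\le1$, we also have $\mathrm{Ric}^1_\phi\ge-g$. As in (11), this gives $(J'/J)'\le1-(J'/J)^2/n$. Hence

$$
J'/J\le C_n:=\sqrt n\coth(1/\sqrt n)\qquad(t\ge1).
$$

Over foot points with $H_j\ge1-\varepsilon$ we have $Q_j\le\varepsilon$. At the remaining points of $B$ we have $Q_j\le C_n+1$ and

$$
J(t)\le e^{2RC_n}J(d_j-R)\le e^{2RC_n+R}\,e^{-d_jH_j}.
$$

By hypothesis, the measure of this remaining part tends to $0$.

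Hence $h_1\ge1$, and $\lambda_{1,2}\ge\frac14$ by Cheeger's inequality. We now apply the theorem of Munteanu and Wang [MW], also stated in [CW, Theorem 1.3]. It says that if $\mathrm{Ric}+\nabla^2\phi\ge0$ and $|\nabla\phi|\le1$, then $\lambda_{1,2}\le\frac14$, and equality forces $M$ to have one end or to be $\mathbb R\times N$ with $N$ closed. ∎
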